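# A Baire category proof of Pelczar's theorem on subsymmetric sequences and minimal spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelczar proved that a Banach space saturated with $C$-subsymmetric sequences contains a $(C^2+\varepsilon)$-minimal subspace. We give a short, self-contained proof with the same constant. It uses no games, trees, Ramsey theory, ordinals or block bases. Beyond elementary facts about normed spaces, it needs only the Baire category theorem.

## 1. Introduction

Banach spaces are real or complex and infinite-dimensional. A *subspace* is closed and infinite-dimensional. We write $[w]$ for the closed linear span of a sequence $w=(w_i)_{i\ge1}$.

Constants are measured as in [7]. A linear map $T$ is a *$c$-embedding* if $c^{-1}\|x\|\le\|Tx\|\le c\|x\|$ for all $x$. A space is *$c$-minimal* if it $c$-embeds into each of its subspaces. A sequence $w$ is *$C$-spreading* if

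$$
C^{-1}\Big\|\sum_i a_iw_i\Big\|\le\Big\|\sum_i a_iw_{k_i}\Big\|\le C\Big\|\sum_i a_iw_i\Big\| \tag{1}
$$

for all $k_1<k_2<\cdots$ and all finitely supported scalar sequences $(a_i)$. It is *$C$-subsymmetric* if it is also an unconditional basic sequence.

**Theorem.** *Let $E$ be a Banach space and let $C\ge1$. Suppose that every subspace of $E$ contains a nonconstant $C$-spreading sequence. Then $E$ has a subspace $Z$ that is $(C^2+\varepsilon)$-minimal for every $\varepsilon>0$.*

This contains Pelczar's theorem [7, Theorem 3.4], which assumes $C$-subsymmetric sequences and gives a subspace depending on $\varepsilon$.

### Previous proofs

Pelczar first reduces to block sequences with rational coordinates. She defines a relation between finite block sequences, subspaces and coherent families of block trees. She stabilizes two set-valued maps built from this relation, using a lemma proved by transfinite induction. She then constructs two equivalent block sequences one vector at a time.

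Ferenczi [3, Theorem 1.1] recast this argument in terms of infinite games. He extended the qualitative conclusion to spaces saturated with basic sequences whose span embeds into the span of each subsequence. Ferenczi and Rosendal [5] developed the method into their dichotomy between tight and minimal spaces, which also implies the qualitative theorem. Cáceres-Rigo and Ferenczi [2] generalized that dichotomy.

These later works prove more, but they build on Pelczar's argument. The simplest earlier proof that I know is hers, in either its tree or its game formulation.

### What is new

The main contribution is the proof. The statement is also slightly stronger: the sequences need not be basic, and one subspace serves for every $\varepsilon$.

We do not construct an embedding of $Z$ into a subspace $Y$ vector by vector. We factor it through an auxiliary spreading sequence $w$. Up to small errors and passage to differences, $Z$ is spanned by a spreading sequence $z$, and $w$ has two properties:

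- the span of $w$ contains a subsequence of $z$;
- $Y$ contains a subsequence of $w$.

The first property embeds $[z]$ into $[w]$, and the second embeds $[w]$ into $Y$. Each embedding costs a factor $C$. In a suitable closed set of spreading sequences, each property holds on a dense $G_\delta$ set. We can therefore check the two properties separately and let Baire's theorem combine them. This removes the need for the trees and strategies of the earlier proofs.

Several ingredients are standard. Step 1 below is a simple case of the stabilization used in [7], where it is credited to Maurey's proof of Gowers' dichotomy. Passing to differences also occurs in [7]. Making one sequence visit two subspaces is familiar from Gowers' work on quasi-minimality [6]. Baire category has been used differently in this subject, for example to characterize tightness [4].

## 2. Two elementary lemmas

For subspaces $X,Y$ of $E$, write $Y\subset^*X$ if $Y\subset X+F$ for some finite-dimensional linear space $F\subset E$. This relation is transitive. It implies that $Y\cap X$ has finite codimension in $Y$.

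**Lemma 1.** *If $Y_1\supset^*Y_2\supset^*\cdots$ are subspaces, there is a subspace $Y$ with $Y\subset^*Y_n$ for all $n$.*

*Proof.* Each $Y_1\cap\dots\cap Y_n$ has finite codimension in $Y_n$. So we can choose linearly independent vectors $y_n\in Y_1\cap\dots\cap Y_n$. For every $n$, their closed span $Y$ lies in the closed space $Y_n+\operatorname{span}\{y_1,\dots,y_{n-1}\}$. ∎

Fix $C\ge1$. Let $S$ be the set of $C$-spreading sequences $w$ in $E$ with $\|w_2-w_1\|=1$. By (1), a $C$-spreading sequence with $w_1=w_2$ is constant. Hence every nonconstant one has a scalar multiple in $S$.

Let $w\in S$. By (1), $w$ is bounded and $\|w_n-w_m\|\ge1/C$ for $m\ne n$. Moreover, every finite sum $x=\sum_i a_iw_i$ satisfies

$$
|a_j|\le 2C^2\|x\|\qquad\text{for all } j. \tag{2}
$$

To see this, put $x'=\sum_i a_iw_{2i}$, and let $x''$ be the same sum with $w_{2j}$ replaced by $w_{2j+1}$. Both have norm at most $C\|x\|$, so

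$$
|a_j|/C\le\|a_j(w_{2j}-w_{2j+1})\|=\|x'-x''\|\le2C\|x\|.
$$

(Boundedness of these coefficient functionals is known; see [1, Section 2].) By (2), $w$ is linearly independent, so

$$
D(w)=\overline{\operatorname{span}}\,\{w_{2i}-w_{2i-1}:i\ge1\}
$$

is a subspace of $[w]$.

For $w\in S$ and a subspace $Y$, write $w\prec Y$ if

$$
\text{for every } k\ge1 \text{ there are } n>m>k \text{ with } \operatorname{dist}(w_n-w_m,Y)<1/k. \tag{3}
$$

**Lemma 2.** *Let $w\in S$ and let $Y$ be a subspace.*

*(a) If $[w]\subset^*Y$, then $w\prec Y$.*

*(b) If $w\prec Y$, then $D(w)$ $c$-embeds into $Y$ for every $c>C$.*

*Proof.* (a) The image of $w$ in $E/Y$ is a bounded sequence in a finite-dimensional space. It therefore has a Cauchy subsequence, which gives (3).

(b) Let $\delta>0$. By (3), we can choose $k_1<k_2<\cdots$ and $y_i\in Y$ with

$$
\|w_{k_{2i}}-w_{k_{2i-1}}-y_i\|<2^{-i}\delta\qquad(i\ge1).
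$$

For a finite sum $x=\sum_i a_i(w_{2i}-w_{2i-1})$, put $Tx=\sum_i a_iy_i$. By (2),

$$
\Big\|Tx-\sum_i a_i(w_{k_{2i}}-w_{k_{2i-1}})\Big\|\le2C^2\delta\|x\|.
$$

Together with (1), this gives

$$
(C^{-1}-2C^2\delta)\|x\|\le\|Tx\|\le(C+2C^2\delta)\|x\|.
$$

For small $\delta$, the map $T$ extends to a $c$-embedding of $D(w)$ into $Y$. ∎

## 3. Proof of the Theorem

Passing to a subspace, we may assume that $E$ is separable. The conditions defining $S$ are closed in the product topology of $E^{\mathbb N}$, where $E$ has its norm topology. Thus $S$ is separable and completely metrizable. For a subspace $Y$, put

$$
S(Y)=\{w\in S:[w]\subset^*Y\}.
$$

This set is nonempty by hypothesis, and $Y\subset^*X$ implies $S(Y)\subset S(X)$.

**Step 1.** *There is a subspace $X$ such that $S(Y)$ is dense in $K:=\overline{S(X)}$ for every subspace $Y\subset^*X$.*

Let $(U_n)_{n\ge1}$ be a base for the topology of $S$, and put $X_0=E$. Given $X_{n-1}$, choose a subspace $X_n\subset^*X_{n-1}$ with $S(X_n)\cap U_n=\emptyset$ if there is one. Otherwise put $X_n=X_{n-1}$. By Lemma 1, take $X$ with $X\subset^*X_n$ for all $n$.

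Suppose that $Y\subset^*X$ and that $S(Y)$ misses $U_n$. Then $Y$ was an available choice at stage $n$. Hence $S(X_n)$ misses $U_n$, and so does its subset $S(X)$. Thus $S(Y)$ meets every $U_n$ that $S(X)$ meets, as required.

**Step 2.** *There is $z\in S(X)$ such that $\{w\in K:z\prec D(w)\}$ is dense in $K$.*

Let $(V_n)_{n\ge1}$ be a base of nonempty relatively open subsets of $K$, and put $W_0=X$. Given $W_{n-1}\subset^*X$, use Step 1 to choose

$$
u^n\in V_n\cap S(W_{n-1}),
$$

and put $W_n=D(u^n)$. Then $W_n\subset^*W_{n-1}$.

By Lemma 1, take $W$ with $W\subset^*W_n$ for all $n$, and choose any $z\in S(W)\subset S(X)$. For every $n$ we have $[z]\subset^*D(u^n)$, so $z\prec D(u^n)$ by Lemma 2(a). The points $u^n$ are dense in $K$, which proves the claim.

**Step 3.** *The space $Z=D(z)$ is $c^2$-minimal for every $c>C$.*

Let $Y$ be a subspace of $Z$, so that $Y\subset^*X$. Consider

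$$
A=\{w\in K:z\prec D(w)\},\qquad B=\{w\in K:w\prec Y\}.
$$

The set $A$ is dense in $K$ by Step 2. The set $B$ contains $S(Y)$ by Lemma 2(a), so it is dense by Step 1.

Both sets are $G_\delta$ in $K$. Indeed, by (3),

$$
\begin{aligned}
A&=\bigcap_k\ \bigcup_{n>m>k}\ \bigcup_{(a_i)}\Big\{w\in K:\Big\|z_n-z_m-\sum_i a_i(w_{2i}-w_{2i-1})\Big\|<\tfrac1k\Big\},\\
B&=\bigcap_k\ \bigcup_{n>m>k}\Big\{w\in K:\operatorname{dist}(w_n-w_m,Y)<\tfrac1k\Big\},
\end{aligned}
$$

where $(a_i)$ ranges over the finitely supported scalar sequences. Every set in braces is open in $K$.

Since $K$ is nonempty and completely metrizable, Baire's theorem gives $w\in A\cap B$. Applying Lemma 2(b) to $z\prec D(w)$ and to $w\prec Y$, we obtain $c$-embeddings

$$
Z=D(z)\longrightarrow D(w)\longrightarrow Y.
$$

Their composition is a $c^2$-embedding. The space $Z$ does not depend on $c$, so taking $c=\sqrt{C^2+\varepsilon}$ proves the Theorem. ∎

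**Remark.** Under Pelczar's hypothesis, we may choose $z$ in Step 2 to be $C$-subsymmetric. Then $(z_{2i}-z_{2i-1})_i$ is a $C$-subsymmetric basis of $Z$. The auxiliary sequence $w$ is never required to be basic, because Lemma 2 applies to all of $S$.

## 4. The version without a uniform constant

For completeness, we also deduce [7, Corollary 3.5], by the usual diagonal argument.

**Corollary.** *Suppose that every subspace of $E$ contains a nonconstant sequence that is $C$-spreading for some $C$, which may depend on the subspace. Then $E$ contains a subspace that is $c$-minimal for some $c$. In particular, every Banach space saturated with subsymmetric sequences contains a minimal subspace.*

*Proof.* It suffices to show that some subspace of $E$ satisfies the hypothesis of the Theorem for some constant. Otherwise there are subspaces $E_1\supset E_2\supset\cdots$ such that $E_n$ contains no nonconstant $n$-spreading sequence.

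By Lemma 1 and the hypothesis, there are $C\ge1$ and a $C$-spreading sequence $w$ with $\|w_2-w_1\|=1$ and $[w]\subset^*E_n$ for all $n$. Fix $n\ge4C^3$. Lemma 2, which uses no saturation assumption, gives a $2C$-embedding $T:D(w)\to E_n$.

The sequence $d_i=w_{2i}-w_{2i-1}$ is linearly independent. It is also $C$-spreading, because each of its subsequences is the difference sequence of a subsequence of $w$. Hence $(Td_i)$ is a nonconstant $4C^3$-spreading sequence in $E_n$, a contradiction. ∎
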